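\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{fact}{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Collapse without a virial inequality in the nonlocal nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlinear Schr\"odinger equation with an attractive nonlocal kernel $f(r)/r^\alpha$. For $\alpha<2$, boundedness of $f$ excludes collapse. For $\alpha>2$, the known proofs of collapse need a monotonicity condition that comes from the virial identity. We remove this condition. Let $f$ lie between two positive constants and have bounded derivatives with respect to $\log r$. In dimensions $n=3,4,5$, for every $2<\alpha<n$, we prove that there is a collapsing solution with any prescribed mass and Hamiltonian. The same holds for $n\ge6$ if $\alpha>n-3$, and for a class of kernels that need not be comparable to any power. The whole mass falls into one point as a thin spherical shell, at a rate which we determine. We also show that the negative-energy criterion for collapse is false in this class of kernels.
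\end{abstract}

\section{Introduction}

A light beam in a liquid crystal and a condensate with long-range forces have one feature in common. The potential which the wave creates is an average of its intensity against a response kernel $A$. Both are described by the nonlocal nonlinear Schr\"odinger (NLS) equation, also called the Hartree equation. An attractive kernel can hold a wave packet together against diffraction. If it is too singular, it can drive the packet to a singularity in finite time. This is collapse, and a basic problem is to decide which kernels permit it.

Absence of collapse follows from lower bounds on the Hamiltonian, as in the work of Turitsyn \cite{Tur} and of Bang \emph{et al.} \cite{Bang}. Its presence is usually deduced from the virial identity \cite{VPT,Gla}. Maucher, Krolikowski and Skupin \cite{MKS} used both methods to locate the threshold in dimension $n$. They excluded collapse for all kernels $f/r^\alpha$ with bounded $f\ge0$ and $\alpha<\min(2,n)$. Extending a computation of Lushnikov \cite{Lus}, they showed that a negative Hamiltonian forces collapse for the pure power $1/r^\alpha$ with $\alpha\ge2$.

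The first half of this result depends only on the size of the kernel, while the second depends on its exact form. The virial argument extends to kernels for which $r^2A(r)$ is nonincreasing \cite[Section 6.5]{Caz}, and later work on general kernels keeps a sign condition of this type \cite{CHKL,Wang}. Krieger, Lenzmann and Rapha\"el \cite{KLR} avoid it for $n=4$, but their kernels are very close to $1/r^2$ at the origin. The recent advances \cite{GSW,MMRZ,GY} concern the pure kernel $1/r^2$. For a kernel such as
\[
A(r)=\frac{2+\sin(10\log r)}{r^{5/2}},\qquad n=3,
\]
it was not known, as far as we are aware, whether any solution collapses.

Here we prove collapse above the threshold without a sign condition. For $n\le5$ the result covers every exponent $2<\alpha<n$, and $f$ may oscillate by an arbitrarily large factor at all scales. The precise statement is the Theorem in Section~\ref{s:thm}.

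Our solutions are contracting spherical shells. For local power nonlinearities such shells were studied by Fibich, Gavish and Wang \cite{FGW}. They were constructed by Merle, Rapha\"el and Szeftel \cite{MRS} and by Holmer, Perelman and Roudenko \cite{HPR}. From \cite{MRS,HPR} we take the plan of correcting a very accurate approximate solution backwards from the collapse time. Two further difficulties arise here. There is no scaling symmetry, so the cross-section of the shell is an unknown function which keeps changing its shape. Also, for $\alpha\le n-1$ the speed of the shell is much larger than its internal velocities, and large terms have to cancel in the energy estimate.

\section{Model}

We consider
\begin{equation}\label{nls}
i\partial_t\psi=-\Delta\psi-(A*|\psi|^2)\psi,\qquad x\in\mathbf{R}^n,\quad n\ge3,
\end{equation}
which conserves the mass $M=\|\psi\|_2^2$ and the Hamiltonian
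\[
\cH=\|\nabla\psi\|_2^2-\frac12\iint A(x-x')|\psi(x)|^2|\psi(x')|^2\,\dd x\,\dd x'.
\]
Collapse means that $\|\nabla\psi\|_2$ diverges in finite time. Notations are collected in Appendix~\ref{a:not}.

The kernel $A=A(r)$, $r=|x|$, is real and locally integrable. Outside every neighbourhood of the origin it is bounded and Lipschitz. We call it \emph{admissible} if on some interval $(0,r_0)$ it is smooth and positive, with
\begin{align}
|(r\partial_r)^jA|&\le C_jA &&\text{for all } j\ge1,\label{A1}\\
r'^{\alpha}A(r')&\le C_0\,r^\alpha A(r) &&\text{for } r<r',\text{ with some }\alpha>\max(2,n-3).\label{A2}
\end{align}
The constants may be arbitrarily large, and $A$ need not be monotone. Local integrability forces $\alpha<n$. The main examples are
\begin{equation}\label{fr}
A=f(r)/r^\alpha,\qquad \inf f>0,\qquad (r\partial_r)^jf\ \text{bounded for all } j\ge0,
\end{equation}
with $\max(2,n-3)<\alpha<n$. Any smooth positive periodic function of $\log r$ may serve as $f$. Kernels equal to $f(r)r^{-n}|\log r|^{-2}$ near the origin are admissible as well.

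\section{Analytical construction of collapsing waves}

\subsection{Virial identities}

The virial $V=\int r^2|\psi|^2\dd x$ satisfies
\[
\partial_{tt}V=8\cH+2\iint(2A+rA')(x-x')\,|\psi(x)|^2|\psi(x')|^2\,\dd x\,\dd x'.
\]
If $2A+rA'$ is bounded above, no global solution with finite virial can have $\cH<-CM^2$. For admissible kernels this conclusion is false.

\begin{fact}\label{l:vir}
Let $2<\alpha<\min(n,4)$. There is a decreasing kernel of the form \eqref{fr} for which \eqref{nls} has a sequence of standing waves with finite virial, $M\to0$ and $\cH\to-\infty$.
\end{fact}

\begin{proof}
For large $\Lambda$ let
\[
A=\Lambda^{-1}r^{-\alpha}+\sum_{j\in\mathbf Z}\Lambda^{j\alpha}\exp(-\Lambda^{2j}r^2).
\]
Then $A(\Lambda r)=\Lambda^{-\alpha}A(r)$, so \eqref{fr} holds. Fix $\max(1,n/4)<q<n/\alpha$. As $\Lambda\to\infty$ we have $A\to e^{-r^2}$ in $L^q+L^\infty$. By the Young and Sobolev inequalities, $\cH$ converges to the Hamiltonian of the Gaussian kernel, uniformly on bounded sets of $H^1$.

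Take a radial function with negative Gaussian Hamiltonian, and let $M_0$ be its mass. Minimize $\cH$ over radial $u$ with $\|u\|_2^2\le M_0$ and $\|\nabla u\|_2\le M_0$. A minimizer exists by compactness of the radial Sobolev embeddings. For large $\Lambda$ the minimum is negative, whereas $\cH\ge M_0^2/2-o(1)$ when $\|\nabla u\|_2=M_0$. Hence $-\Delta u+\omega u=(A*|u|^2)u$. Since $\cH(u)<0$, we have $\omega>0$, so $u$ decays exponentially. The functions $\Lambda^{j(n+2-\alpha)/2}u(\Lambda^jx)$ also give standing waves. Their masses are $\Lambda^{j(2-\alpha)}\|u\|_2^2$ and their Hamiltonians are $\Lambda^{j(4-\alpha)}\cH(u)$.
\end{proof}

We therefore construct the collapsing solutions directly. Replacing $A$ by $MA$, we may assume $M=1$. We fix an admissible kernel and a value $E\in\mathbf R$ of the Hamiltonian.

\subsection{Self-similar variables for a thin shell}

For a small radius $R$, define a width $w$ and a speed $p$ by
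\begin{equation}\label{wp}
w\int_0^wA(r)r^{n-1}\dd r=R^{n-1},\qquad p^2=R^{1-n}\int_0^R\frac{A(r)r^{n-1}}{r+w}\,\dd r .
\end{equation}
Let $0\le\varphi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ beyond $5/4$. Put $h=w/R$, $A_R(\xi)=w^2A(R\xi)$, and
\[
\dd\mu(s)=h^{n-1}A_R(hs)s^{n-1}\dd s\ \ \text{on }(0,2/h),\qquad
\kappa^2=\int\frac{\varphi(hs)}{\br s}\,\dd\mu(s),\qquad \eps=h\kappa .
\]
Call a positive function $g(R)$ \emph{regular} if $|(R\partial_R)^jg|\lesssim g$ for each $j$. Such a function lies between two powers of $R$. The logarithm of $w\int_0^wAr^{n-1}\dd r$, as a function of $\log w$, has slope at least $1$ and bounded derivatives, by \eqref{A1}. So $w$ is regular. So are $h$, $\kappa$, $\eps$, and the density of $\mu$, uniformly in $s$. Moreover
\begin{gather}
\mu(0,1)=1,\qquad \mu(0,s)\le C_0s^{n-\alpha}\quad(s\ge1),\label{mu}\\
\kappa\asymp wp,\qquad 1+w^2A(R)\lesssim\kappa^2,\qquad h\lesssim\eps\lesssim R^\delta\quad\text{for some }\delta>0.\label{scales}
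\end{gather}
Only the last bound is not immediate. By \eqref{A2}, $A\gtrsim r^{-\alpha}$ near $0$, so $h\lesssim R^{(\alpha-2)/(n+1-\alpha)}$. By \eqref{mu} and $n-\alpha<3$, we have $\kappa^2\lesssim h^{-\vartheta}$ for some $\vartheta<2$. This gives $\eps\lesssim R^\delta$.

For a family $g_R$ of numbers, or of functions on $\mathbf R$, we write $g=\cO(\eps^j)$ if each $\eps^{-j}(R\partial_R)^lg_R$, $l\ge0$, stays bounded as $R\to0$. For functions this means bounded in the Schwartz space $\mathcal S$. We call $g$ \emph{negligible} if this holds for all $j$.

Given $R(t)$ and $\gamma(t)$, we apply the lens transformation
\begin{equation}\label{lens}
\psi=R^{-n/2}\,v(R,\xi)\exp\Big(i\gamma+\frac{i\dot R|x|^2}{4R}\Big),\qquad \xi=\frac xR,\qquad X=|\xi|=1+hy .
\end{equation}
Write $\dot R=-2m/w$, and let $D=R\partial_R$ at fixed $\xi$. Equation \eqref{nls} becomes
\begin{gather}
i\beta Dv-h^2\Delta v+Wv=0,\qquad W=\Omega+F\,(y+\tfrac12hy^2)-A_R*|v|^2,\label{veq}\\
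\beta=2hm,\qquad F=\tfrac12w^3\ddot R,\qquad \Omega=w^2(\dot\gamma+\tfrac14R\ddot R).\label{par}
\end{gather}
We identify a radial function $v$ with its \emph{profile}
\[
P(y)=(h|\mathbf S^{n-1}|)^{1/2}X^{(n-1)/2}v,
\]
extended by zero to $y\le-1/h$. This preserves the $L^2$ norm. On profiles,
\[
-h^2\Delta=-\partial_y^2+\frac{c_nh^2}{X^2},\qquad D=R\partial_R-\frac{Dh}h\Big(y\partial_y+\frac12\Big),\qquad A_R*|v|^2=\int K|P(y')|^2\dd y'.
\]
Here $c_n=(n-1)(n-3)/4\ge0$, and $K$ is the mean of $A_R(\xi-\xi')$ over the sphere $|\xi'|=X'=1+hy'$.

To describe $K$, let $b$ be the probability density on $(-1,1)$ proportional to $(1-z^2)^{(n-3)/2}$. Set
\[
e_s(z)=\frac1sb\Big(\frac zs\Big)-\frac{b(0)}{\br s},\qquad
J(X,X',\tau)=\frac{\varphi(\tau)}{(XX')^{n-2}}\Big(\frac{(X+X')^2-\tau^2}4\Big)^{\frac{n-3}2}.
\]
The effective one-dimensional kernel is
\begin{equation}\label{a}
a=\int e_s\,\dd\nu(s),\qquad \dd\nu(s)=J(1,1,hs)\,\dd\mu(s).
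\end{equation}
It is even and \emph{nonincreasing in $|z|$, however $A$ oscillates}. This fact takes the place of the virial condition. We also need the majorants
\[
\bar a=\int\big(|e_s|+\br s^{-3}\big)\dd\mu(s),\qquad
\Phi(y)=1+\int_{s>1}\min\Big(1,\frac{y^2}{s^2}\Big)\frac{\dd\mu(s)}s .
\]
By \eqref{mu}, $\int\br s^{-3}\dd\mu\lesssim1$. Hence $\bar a\lesssim a_1+\Phi$, where $a_1=\int_0^1s^{-1}b(\cdot/s)\dd\mu$ has integral one. Since $\Phi(y-y')\le2\Phi(y)+2\Phi(y')$, we obtain
\begin{equation}\label{conv}
\Phi\lesssim\min(\br y^2,\kappa^2),\qquad \bar a*|\sigma|\lesssim\Phi\,\|\br y^4\sigma\|_\infty .
\end{equation}
Finally, fix $\chi\in C_c^\infty(-\frac14,\frac14)$ with $\chi=1$ on $[-\frac18,\frac18]$.

\begin{fact}\label{l:ker}
For $|hy|,|hy'|\le1/4$ we have
\[
K=S_0+S_1(y+y')+\tilde K,\qquad \tilde K=a(y-y')+\varrho(y,y').
\]
The numbers $S_0/\kappa^2$ and $S_1/(h\kappa^2)$ are $\cO(1)$, $S_0\ge b(0)\int\br s^{-1}\dd\nu$, and
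\begin{equation}\label{rem}
\begin{split}
|\varrho|&\lesssim h(|y|+|y'|)\,\bar a(y-y')+\eps^2(y^2+y'^2),\\
|\tilde K|+|D\tilde K|&\lesssim\bar a(y-y')+\eps^2(y^2+y'^2),
\end{split}
\end{equation}
where $D$ is taken at fixed $X,X'$. Let $\varrho_\chi=\chi(hy)\chi(hy')\varrho$. If $P,\sigma=\cO(1)$, then
\[
P\,(a*\sigma)=\cO(1),\qquad P\int\varrho_\chi\sigma\,\dd y'=\cO(\eps).
\]
\end{fact}

\begin{proof}
The cosine of the angle between $\xi$ and $\xi'$ has density $b$. Changing variables to $\tau=|\xi-\xi'|$ gives
\[
K=(XX')^{2-n}\int_0^{X+X'}\frac1\tau\, b\Big(\frac{X-X'}\tau\Big)\Big(\frac{(X+X')^2-\tau^2}4\Big)^{\frac{n-3}2}A_R(\tau)\tau^{n-1}\dd\tau .
\]
Insert $1=\varphi+(1-\varphi)$. The part with $1-\varphi$ is nonnegative, and on its support $|X-X'|\le\tau/2$. Substituting $\tau=(X+X')\tau'$ and using \eqref{A1}, we see that this part and all its derivatives under $\partial_X,\partial_{X'},D$ are $O(w^2A(R))$. Add $b(0)\int\br s^{-1}J(X,X',hs)\dd\mu$ to it, and call the sum $S$. Then $S$ is symmetric, it is $O(\kappa^2)$ with all these derivatives, and
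\begin{align*}
K-S&=\int\Big[\frac1\tau b\Big(\frac{X-X'}\tau\Big)-\frac{b(0)}{\sqrt{\tau^2+h^2}}\Big]J(X,X',\tau)A_R(\tau)\tau^{n-1}\dd\tau\\
&=\int e_s(y-y')J(X,X',hs)\,\dd\mu(s).
\end{align*}
Let $S_0=S(1,1)$ and $S_1=h\partial_XS(1,1)$. The function $J$ is smooth, because $X+X'\ge3/2$. Taylor's formula for $S$ and $J$ bounds $\varrho$ and $\tilde K$. The first expression for $K-S$ shows that $|D(K-S)|\lesssim\bar a$, which gives the bound on $D\tilde K$.

For the last assertion, use the second expression and integrate in $z=y-y'$. Then no derivative in $y$ or $R$ falls on $e_s$, and \eqref{conv} applies. The Taylor remainders supply a factor $h$ or $\eps^2$.
\end{proof}

The numbers $S_0$ and $S_1$ may diverge as $R\to0$. They will be absorbed by the phase and by the acceleration of the shell.

\subsection{Approximate solutions}

To leading order, the cross-section of the shell minimizes
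\[
\cE(Q)=\|Q'\|_2^2-\frac12\int(a*Q^2)Q^2\,\dd y,\qquad Q\in H^1(\mathbf R)\ \text{real},\quad\|Q\|_2=1 .
\]
We need the following auxiliary facts, with constants independent of $R$. They are proved in Appendix~\ref{a:gs}.

\begin{fact}\label{l:gs}
There is exactly one positive, even minimizer $Q$ which decreases in $|y|$. It solves $Q''=W_0Q$ with $W_0=\omega_0-a*Q^2$. The operator
\[
Lg=-g''+W_0g-2Q\,a*(Q\,\Re g)
\]
annihilates $iQ$ and $Q'$, and the following hold.
\begin{enumerate}
\item[(i)] $Q=\cO(1)$, $\omega_0=\cO(1)$, and $\frac12S_0-\cE(Q)\asymp\kappa^2$.
\item[(ii)] If $g\in H^1$ is orthogonal to $Q$, $yQ$ and $iQ$, then $\br{Lg,g}\asymp\int(|g'|^2+\Phi|g|^2)$.
\item[(iii)] Prescribe $Lg+(\lambda_0+\lambda_1y+i\lambda_2)Q$ and the products of $g$ with $Q$, $yQ$, $iQ$, all of class $\cO(\eps^j)$. Then there is a unique solution $g$ with real $\lambda_0,\lambda_1,\lambda_2$, and it is of class $\cO(\eps^j)$.
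\end{enumerate}
\end{fact}

We now correct $Q$ to all orders. We determine the speed of the shell from the Hamiltonian, and recover its equation of motion afterwards.

\begin{fact}\label{l:app}
There are a function $R(t)$ decreasing to $0$ at a finite time $T$, a phase $\gamma(t)$, and a profile $P=Q+\cO(\eps)$ supported in $|hy|\le1/8$ with $\|P\|_2=1$, such that \eqref{veq} holds up to a negligible error. The function $m$ is regular, $\int y|P|^2$ is negligible, and
\[
m\asymp\kappa,\qquad\Omega=S_0+\omega_0+\cO(\eps),\qquad F=S_1+\cO(\eps).
\]
For the function $\Psi$ given by \eqref{lens}, the difference $\cH(\Psi)-E$ is negligible.
\end{fact}

\begin{proof}
For $P=Q+\cO(\eps)$, let $m[P]$ be the positive root of
\begin{multline}\label{speed}
m^2\|XP\|_2^2-2m\,\Im\int X\bar PP'
=w^2E+\frac{S_0}2-\|P'\|_2^2-c_nh^2\int\frac{\chi(hy)}{X^2}|P|^2\\
+\frac12\iint\big(a(y-y')+\varrho_\chi\big)|P(y)|^2|P(y')|^2 .
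\end{multline}
By Lemma~\ref{l:gs}(i), the right side is comparable to $\kappa^2$. So $m[P]$ is regular and comparable to $\kappa$, and $2hm[P]=\cO(\eps)$. Changing $P$ by $\cO(\eps^j)$ changes $2hm[P]$ by $\cO(\eps^{j+1})$.

Consider the following system for $P$ and real $\omega,\lambda_1,\lambda_2$:
\begin{gather}
\begin{split}
&-P''+(\omega+\lambda_1y+i\lambda_2-a*|P|^2)P\\
&\quad=-2ihm[P]\,DP+\Big[\int\varrho_\chi|P|^2\dd y'-\frac{c_nh^2\chi(hy)}{X^2}-\frac h2(S_1+\lambda_1)y^2\Big]P,
\end{split}\label{sys}\\
\|P\|_2^2=1,\qquad\int y|P|^2=0,\qquad\br{P,iQ}=0.\label{con}
\end{gather}
By Lemma~\ref{l:ker}, the right side of \eqref{sys} is $\cO(\eps)$. It changes by $\cO(\eps^{j+1})$ when the unknowns change by $\cO(\eps^j)$. The point $(Q,\omega_0,0,0)$ solves the system with error $\cO(\eps)$, and Lemma~\ref{l:gs}(iii) inverts the linearization of the left sides at this point. So an error $\cO(\eps^j)$ can be reduced to $\cO(\eps^{j+1})$ by a correction $\cO(\eps^j)$.

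Sum these corrections as in Borel's lemma, with cut-offs $\varphi(R/R_j)$ and $R_j\to0$ fast enough. The error is then negligible. Multiply $P$ by $\chi(2hy)$ and normalize it in $L^2$. Both changes are negligible, and now $\chi(hy)=1$ on the support of $P$. Pairing \eqref{sys} with $iP$ and using $\br{DP,P}=0$ shows that $\lambda_2$ is negligible.

Let $m=m[P]$ and solve $\dot R=-2m/w$. Since $m/w\gtrsim1$, the radius vanishes at a finite time $T$. Choose $\gamma$ so that $\Omega=S_0+\omega$. By \eqref{con} and Lemma~\ref{l:ker}, equation \eqref{speed} says that $\cH(\Psi)-E$ is negligible. Likewise, \eqref{sys} is \eqref{veq} with $S_1+\lambda_1$ in place of $F$. Thus, up to negligible terms,
\[
i\partial_t\Psi+\Delta\Psi+(A*|\Psi|^2)\Psi=\theta\,(|x|^2-R^2)\Psi,\qquad\theta=\frac{S_1+\lambda_1-F}{2w^3R},
\]
and therefore
\[
\frac{\dd}{\dd t}\cH(\Psi)=-4\theta\,\Im\int\bar\Psi\,x\cdot\nabla\Psi=\frac{4\theta m}h\,\big(1+\cO(\eps)\big).
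\]
The left side is negligible, so $\theta$ is negligible too.
\end{proof}

\subsection{A Lyapunoff functional for the linearized flow}

Linearizing \eqref{nls} at $\Psi$ gives
\begin{equation}\label{lin}
i\partial_t\eta=-\Delta\eta-\mathcal V\eta,\qquad\mathcal V\eta=(A*|\Psi|^2)\eta+2\Psi\,A*\Re(\bar\Psi\eta).
\end{equation}
Let $Y^k$ be the space of radial $\eta\in H^{2k+1}$ with $x\eta\in H^{2k}$. The operators $\mathcal V$ and $\partial_t\mathcal V$ are bounded on $Y^k$ by a power of $1/R$. So \eqref{lin} has a real-linear propagator $\mathcal U(t,t')$ on $Y^k$. We show that it loses only a power of $R$. We choose the origin of time so that $R(0)$ is small.

\begin{fact}\label{l:lin}
For each $k\ge0$ there is $N_k$ such that $\|\mathcal U(t,t')\|_{Y^k\to Y^k}\le R(t')^{-N_k}$ for $0\le t\le t'<T$.
\end{fact}

\begin{proof}
By density we may take Schwartz data. We begin with $k=0$. In the variables \eqref{lens}, with $v$ and $W$ from Lemma~\ref{l:app}, the equation is
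\[
\beta D\eta=i\cL\eta,\qquad\cL\eta=-h^2\Delta\eta+W\eta-2v\,A_R*\Re(\bar v\eta),\qquad\beta\asymp\eps .
\]
We use the norm
\[
\|\eta\|_*^2=h^2\|\nabla\eta\|_2^2+\int U|\eta|^2,\qquad U=\Phi(y)+\eps^2\br y^2 .
\]
It controls the $H^1(\mathbf R)$ norm of the profile. Up to powers of $R$, it is equivalent to the $Y^0$ norm in the original variables.

\emph{Step 1: the potential.} We claim that
\begin{equation}\label{W}
|W-W_0|\lesssim\eps\br yU^{1/2},\qquad|W|+|DW|\lesssim U .
\end{equation}
For $|hy|\le1/4$ the terms $S_0+S_1y$ cancel, and
\[
W=\omega_0+\cO(\eps)+\cO(\eps)y+\cO(\eps^2)y^2-\int\tilde K|P|^2\dd y',
\]
with scalar coefficients. By \eqref{conv} and \eqref{rem}, the second bound holds, and
\[
|W-W_0|\lesssim\eps\br y+\eps^2\br y^2+(\eps+h\br y)\Phi .
\]
The first bound follows because $\Phi^{1/2}\lesssim\min(\br y,\kappa)$.

For $|hy|\ge1/4$ we have $\eps\br y\gtrsim\kappa\br X$. There the convolution only involves $A_R(\tau)$ with $\tau\ge1/8$. In that range the assumptions on $A$ and \eqref{scales} give $|A_R|+|DA_R|\lesssim\kappa^2\br\tau$. Also $\Omega/\kappa^2$ and $F/(h\kappa^2)$ are $\cO(1)$. So $|W_0|+|W|+|DW|\lesssim\kappa^2\br X^2$, which proves \eqref{W}.

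\emph{Step 2: coercivity.} Suppose that
\begin{equation}\label{orth}
\br{\zeta,v}=\br{\zeta,yv}=\br{\zeta,iv}=0 .
\end{equation}
In terms of profiles, let $\sigma=\Re(\bar P\zeta)$. Then $|\sigma|\lesssim\br y^{-j}\|\zeta\|_*$ for each $j$, and $\int\sigma=\int y\sigma=0$. Hence the large affine parts of $K$ and $DK$ vanish on $\sigma$, and only $\tilde K$ and $D\tilde K$ remain. By \eqref{rem},
\[
\br{\cL\zeta,\zeta}=\br{L\zeta,\zeta}+\int\Big(\frac{c_nh^2}{X^2}+W-W_0\Big)|\zeta|^2+O(\eps)\|\zeta\|_*^2 .
\]
The products of $\zeta$ with $Q$, $yQ$, $iQ$ are $O(\eps)\|\zeta\|_2$. Put $G=C_*\eps^2\br y^2$, with $C_*$ a large fixed constant. Lemma~\ref{l:gs}(ii), \eqref{W} and Young's inequality give
\begin{equation}\label{I}
\cI:=\br{(\cL+G)\zeta,\zeta}\asymp\|\zeta\|_*^2 .
\end{equation}
In the same way, for any profile $Z=\cO(1)$ supported in $|hy|\le1/8$,
\begin{equation}\label{test}
\br{\cL\zeta,Z}=\br{\zeta,LZ}+O(\eps)\|\zeta\|_* .
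\end{equation}

\emph{Step 3: the symmetries.} Let $Z_1=iv$, and let $Z_2$ correspond to $\partial_t\Psi$ under \eqref{lens}:
\[
Z_2=\frac{\dot R}R\Big(D-\xi\cdot\nabla-\frac n2\Big)v+i\Big(\dot\gamma+\frac{R\ddot R-\dot R^2}4X^2\Big)v .
\]
By Lemma~\ref{l:app}, both solve the linearized equation up to negligible errors. Both are orthogonal to $v$, since $\|\Psi\|_2=1$. The profile of $h(\xi\cdot\nabla+n/2)v$ is $XP'+hP/2$. Moreover $w^2(R\ddot R-\dot R^2)=2F/h-4m^2=\kappa^2\cO(1)$. So for a real $c(R)$, bounded by a power of $1/R$,
\[
Z_3:=\frac{w^2}{2m}Z_2-c(R)Z_1\quad\text{has profile}\quad Q'+\cO(\eps).
\]
The matrix of products of $(Z_1,Z_3)$ with $(iv,yv)$ is $\mathrm{diag}(1,-\frac12)+O(\eps)$. We can therefore write, uniquely,
\[
\eta=\zeta+q_0v+q_1Z_1+q_2Z_2,\qquad q_j\in\mathbf R,
\]
with $\zeta$ satisfying \eqref{orth}. Here $q_0=\br{\eta,v}$. Hence $\beta Dq_0=\br{\eta,\beta Dv-\cL(iv)}$, and the second factor is negligible. Thus for every $j$,
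\begin{gather}
|Dq_0|\lesssim R^j\|\eta\|_2,\label{q0}\\
\beta D\zeta=i\cL\zeta-d_1Z_1-d_3Z_3+g,\qquad\|g\|_*\lesssim R^{-C}|q_0|+R^j\|\eta\|_2 .\label{zeta}
\end{gather}
The real numbers $d_1,d_3$ are defined by $d_1Z_1+d_3Z_3=\beta(Z_1Dq_1+Z_2Dq_2)$. Differentiating the last two conditions in \eqref{orth} and using \eqref{test}, we find
\begin{equation}\label{d}
|d_1|+|d_3|\lesssim\|\zeta\|_*+\|g\|_*,\qquad|Dq_1|+|Dq_2|\lesssim R^{-C}\big(\|\zeta\|_*+\|g\|_*\big).
\end{equation}

\emph{Step 4: the derivative of $\cI$.} Since $\br{\cL\zeta,i\cL\zeta}=0$,
\[
\beta D\cI=\beta\br{(D\cL+DG)\zeta,\zeta}+2\br{G\zeta,i\cL\zeta}+2\br{(\cL+G)\zeta,\;g-d_1Z_1-d_3Z_3}.
\]
The first term is $O(\eps)\|\zeta\|_*^2$. For its local part this follows from \eqref{W} and the regularity of $h$ and $\eps$. The nonlocal part of $\br{(D\cL)\zeta,\zeta}$ is
\[
-2\iint(D\tilde K)\,\sigma(y)\sigma(y')-4\iint\tilde K\,\sigma(y')\,\Re(\overline{DP}\,\zeta)(y),
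\]
and \eqref{rem} applies.

In the second term the potential $W$ drops out. The Laplacian contributes $O(\eps)\|\zeta\|_*^2$, because $h|\nabla G|\lesssim\eps U^{1/2}$. The nonlocal part is $O(\eps^2)\|\zeta\|_*^2$.

For the third term, \eqref{test} and $L(iQ)=LQ'=0$ show that $\br{(\cL+G)\zeta,Z_j}=O(\eps)\|\zeta\|_*$ for $j=1,3$. Dividing by $\beta$ and using \eqref{I} and \eqref{d}, we get
\begin{equation}\label{DI}
|D\cI|\lesssim\cI+\eps^{-1}\cI^{1/2}\|g\|_* .
\end{equation}
For a large fixed $l$, put
\[
\mathcal Z=R^{-2l}|q_0|+R^{-l}\cI^{1/2}+|q_1|+|q_2|.
\]
Then \eqref{q0}--\eqref{DI} give $|R\partial_R\mathcal Z|\lesssim\mathcal Z$ almost everywhere. Up to powers of $R$, the quantity $\mathcal Z$ is equivalent to $\|\eta\|_*$. Gronwall's inequality proves the case $k=0$.

\emph{Step 5: higher derivatives.} Return to the original variables and assume the claim for $k$. The function $\partial_t\eta$ solves \eqref{lin} with the source $-(\partial_t\mathcal V)\eta$. By Duhamel's formula,
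\[
\|\partial_t\eta(t)\|_{Y^k}\le R(t')^{-C}\|\eta(t')\|_{Y^{k+1}} .
\]
Since $\Delta\eta=-i\partial_t\eta-\mathcal V\eta$ and $\|\eta\|_{Y^{k+1}}\asymp\|\eta\|_{Y^k}+\|\Delta\eta\|_{Y^k}$, the claim holds for $k+1$.
\end{proof}

\subsection{Existence of collapse}\label{s:thm}

The error of $\Psi$ is smaller than every power of $R$, while the linearized flow loses only a fixed power. This gives our main result.

\begin{thm}
Let $n\ge3$ and let $A$ be admissible. Let $M>0$ and $E\in\mathbf R$, and let $k>n/4$ be an integer. Then there are $0<T<\infty$ and a radial solution $\psi\in C([0,T);H^{2k+1})$ of \eqref{nls}, with finite virial, mass $M$ and Hamiltonian $E$, which collapses at time $T$. More precisely, there is $R(t)$ decreasing to $0$ such that, as $t\to T$,
\[
\|\nabla\psi\|_2\asymp-\dot R\asymp p(R)\to\infty,\qquad\big\|(|x|-R)\psi\big\|_2\asymp w(R)=o(R),
\]
with $w$ and $p$ given by \eqref{wp}. In particular, $|\psi|^2$ converges weakly to $M\delta_0$.
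\end{thm}

\begin{proof}
Replacing $A$ by $MA$ changes $w$ and $p$ by bounded factors, so we keep $M=1$. Let $\mathcal R=i\partial_t\Psi+\Delta\Psi+(A*|\Psi|^2)\Psi$. By Lemma~\ref{l:app}, $\|\mathcal R\|_{Y^k}\lesssim R^j$ for every $j$. Let $\mathcal N(\eta)$ consist of the terms of $(A*|\Psi+\eta|^2)(\Psi+\eta)$ which are quadratic or cubic in $\eta$. Then $\psi=\Psi+\eta$ solves \eqref{nls} if
\[
\eta(t)=-\int_t^T\mathcal U(t,t')\big[i\mathcal R+i\mathcal N(\eta)\big](t')\,\dd t' .
\]
Since $A\in L^1+L^\infty$ and $H^{2k}$ is an algebra, the trilinear map $(A*(\eta_1\bar\eta_2))\eta_3$ is bounded on $Y^k$. Also $\|\Psi\|_{Y^k}\le R^{-C}$. Take $N>N_k+C$. By Lemma~\ref{l:lin}, the right side is a contraction of the ball
\[
\sup_{t_0\le t<T}R(t)^{-N}\|\eta(t)\|_{Y^k}\le1
\]
when $t_0$ is close to $T$. Take its fixed point, and move $t_0$ to $0$.

If $N$ is large enough, the mass and Hamiltonian of $\psi$ tend to $1$ and $E$ as $t\to T$. Being conserved, they equal these values. Finally,
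\[
w^2\|\nabla\Psi\|_2^2=m^2+\|Q'\|_2^2+O(\eps\kappa^2)\asymp w^2p^2,\qquad\|(|x|-R)\Psi\|_2=w\|yP\|_2\asymp w,
\]
and for large $N$ the correction $\eta$ does not affect these relations.
\end{proof}

\section{Collapse threshold and collapse rates for the $f(r)/r^\alpha$ kernel}

For the kernels \eqref{fr}, the Theorem supplies a converse to the arrest of collapse proved in \cite{MKS}.

\begin{cor}
Let $3\le n\le5$ and $0<\alpha<n$, and let $A$ be of the form \eqref{fr}. If $\alpha>2$, collapse occurs at every mass and every value of the Hamiltonian. If $\alpha\le2$, no solution of sufficiently small mass collapses.
\end{cor}

\begin{proof}
For $\alpha>2$ the kernel is admissible. For $\alpha\le2$ we use the estimate
\[
\cH\ge\|\nabla\psi\|_2^2-C\|\nabla\psi\|_2^\alpha\|\psi\|_2^{4-\alpha}
\]
of \cite{MKS}, which also follows from the Hardy and H\"older inequalities. It bounds the gradient for all masses if $\alpha<2$, and for small masses if $\alpha=2$.
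\end{proof}

The rates of our solutions do not depend on $f$. Let $n\ge3$ and $\max(2,n-3)<\alpha<n$. From \eqref{wp}, $w\asymp R^{(n-1)/(n+1-\alpha)}$. The quantity $p^2$ is comparable to $w^{-2}$, $R^{1-n}|\log R|$ or $R^{-\alpha}$, according as $\alpha$ is larger than, equal to or smaller than $n-1$. Integrating $-\dot R\asymp p$ gives $R\asymp(T-t)\|\nabla\psi\|_2$ and
\[
\|\nabla\psi(t)\|_2\asymp
\begin{cases}
(T-t)^{-\frac{n-1}{2n-\alpha}},&\alpha>n-1,\\[2pt]
(T-t)^{-\frac{n-1}{n+1}}\,|\log(T-t)|^{\frac1{n+1}},&\alpha=n-1,\\[2pt]
(T-t)^{-\frac{\alpha}{\alpha+2}},&\alpha<n-1.
\end{cases}
\]
In three dimensions only the first case occurs, and the exponent is $2/(6-\alpha)$. As $\alpha\to2$ it tends to the value $1/2$ of the self-similar ansatz in \cite{MKS}. As $\alpha\to3$ it tends to the value $2/3$ found for the local cubic equation in \cite{MRS,HPR}.

\section{Conclusions}

We have shown that collapse above the inverse-square threshold needs neither homogeneity nor monotonicity of the kernel. In dimensions $3\le n\le5$, a kernel of the form \eqref{fr} supports collapse at arbitrarily small mass exactly when $\alpha>2$. This remains true for kernels which also support standing waves of arbitrarily small mass and arbitrarily negative Hamiltonian.

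We do not prove that the shells are stable. Our method does not cover oscillating $f$ at $\alpha=2$ and large mass, the range $2<\alpha\le n-3$ for $n\ge6$, or kernels which are anisotropic or merely measurable.

\appendix

\section{Notations}\label{a:not}

We write $\|\cdot\|_q$ for the $L^q$ norm and $H^k$ for the Sobolev spaces. We put $\br y=(1+y^2)^{1/2}$. Orthogonality refers to the real product $\br{g_1,g_2}=\Re\int g_1\bar g_2$. The relations $g_1\lesssim g_2$ and $g_1=O(g_2)$ mean a bound by a constant multiple of $g_2$, and $\asymp$ means bounds in both directions. Constants may depend on $n,A,M,E$ and on the orders of derivatives and powers involved. They never depend on $R$, which is always taken small.

\section{The one-dimensional groundstate}\label{a:gs}

We prove Lemma~\ref{l:gs}. Step 2 uses the height function of Delgadino, Yan and Yao \cite{DYY}, who proved that the interaction energy is convex in it. Jiang, Zeng and Zhou \cite{JZZ} used the same interpolation for the kinetic energy of one-dimensional fractional Schr\"odinger equations. Step 3 is an infinitesimal form of this convexity. We give the details because we need uniform constants.

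Throughout, $\rho=Q^2$. Up to an additive constant, $a$ equals $a_+=\int s^{-1}b(\cdot/s)\dd\nu$, which is integrable, nonnegative and symmetric decreasing. Also $\nu\le\mu$ and $\nu(0,1)\ge1/2$.

\emph{Step 1: existence and bounds.} For even $\rho$, put $\Pi_s(\rho)=\int s^{-1}b(z/s)(\rho*\rho)(z)\dd z$. Let $Q_*=\ell^{-1/2}\cos(\pi y/2\ell)$ on $[-\ell,\ell]$, extended by zero, and let $\rho_*=Q_*^2$. Then $\|Q_*'\|_2^2=\pi^2/4\ell^2$ and $\Pi_s(\rho_*)\ge c/(\ell+s)$. For a large fixed $\ell$,
\begin{equation}\label{neg}
\cE(Q_*)-\frac{b(0)}2\int\frac{\dd\nu}{\br s}=\frac{\pi^2}{4\ell^2}-\frac12\int\Pi_s(\rho_*)\dd\nu\le-c'\kappa^2 .
\end{equation}
So the energy with kernel $a_+$ takes negative values. Moreover
\[
\int(a*\rho)\rho\le C(1+\|\rho\|_\infty)\le C(1+\|Q'\|_2).
\]
Symmetric decreasing rearrangement does not increase the energy \cite{LL}. Bounded sets of symmetric decreasing functions in $H^1$ are precompact in $L^4$. Hence the energy with kernel $a_+$ has a symmetric decreasing minimizer $Q$ on $\|Q\|_2\le1$. It has norm one because the minimum is negative. It solves $Q''=W_0Q$, so it is smooth and positive. Since $\cE(Q_*)\lesssim1$ by \eqref{conv}, we have $\|Q'\|_2+|\cE(Q)|\lesssim1$. Together with \eqref{neg} and Lemma~\ref{l:ker}, this gives $\frac12S_0-\cE(Q)\asymp\kappa^2$.

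Next, $\rho(0)\gtrsim1$. Indeed, suppose that $\rho(0)\le1/4\ell$. Then for all $z>0$,
\[
\int_{-z}^z\rho*\rho\le\min(1,z/2\ell)\le\int_{-z}^z\rho_**\rho_* .
\]
So $\Pi_s(\rho)\le\Pi_s(\rho_*)$ for all $s$. Also $\Pi_s(\rho)\le\rho(0)$, which we use for $s\le1$. Now $\cE(Q)\le\cE(Q_*)$ yields $\rho(0)\ge c/(\ell+1)-\pi^2/\ell^2>0$.

The function $W_0$ is nondecreasing in $|y|$, because $a_+*\rho$ is symmetric decreasing. Let $q=-Q'/Q$, so that $q'=q^2-W_0$. Since $\rho(0)\gtrsim1$ and $\rho(y)\le1/2y$, there is $y_0\lesssim1$ with $q(y_0)\ge c_1>0$. If $W_0\le c_1^2/2$ on $[y_0,y_0+2/c_1]$, then $q$ would blow up there. So $W_0\ge c_1^2/2$ for $|y|\ge y_1$, where $y_1\lesssim1$, and $Q\lesssim e^{-c|y|}$. It follows that $\omega_0=\int(a*\rho)\rho-\|Q'\|_2^2$ is bounded and that $|W_0|\lesssim\Phi$. Differentiating the equation and using \eqref{conv}, we see that $Q$ is bounded in $\mathcal S$.

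We also have
\begin{equation}\label{Wlow}
W_0\gtrsim\Phi\qquad\text{for }|y|\ge y_1 .
\end{equation}
For $n=3$ this is clear, because $\Phi\lesssim1$ by \eqref{mu}. For $n\ge4$ we have $b(0)-b(z)\gtrsim\min(1,z^2)$. Half of the mass of $\rho(y')$ lies where $|y-y'|\ge|y|$. Further, $\nu\asymp\mu$ on $(0,1/h)$, and by \eqref{A1} the contribution of $s>1/h$ to $\Phi$ is comparable to that of $1/2h<s<1/h$. Hence $W_0\ge c\Phi-C$. Combined with $W_0\ge c_1^2/2$, this gives \eqref{Wlow}.

Finally, $Q$ is positive, even and decaying, and $Q''/Q$ is nondecreasing on $(0,\infty)$. So on this half-line $Q$ is first strictly concave and then convex. Therefore
\begin{equation}\label{mono}
Q''(0)<0,\qquad Q'<0\ \text{ on }(0,\infty).
\end{equation}

\emph{Step 2: uniqueness.} For $x,y>0$, let $\Pi(x,y)$ be the mean of $a(x'-y')$ over $|x'|<x$, $|y'|<y$. Up to a constant, $a$ is a positive superposition of the kernels $\mathbf 1_{|z|<d}$. For one such kernel, $\Pi$ is locally $C^{1,1}$. It equals $1$ if $d\ge x+y$, and $d/\max(x,y)$ if $d\le|x-y|$. In the remaining region,
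\[
\Pi=1-\frac{(x+y-d)^2}{4xy},\qquad\partial_x\partial_y\Pi=\frac{x^2+y^2-d^2}{4x^2y^2},\qquad|x^2+y^2-d^2|\le2xy .
\]
There the Hessian of $-4\Pi$ in the variables $(1/x,1/y)$ has diagonal entries $2x^3/y$ and $2y^3/x$, and off-diagonal entry $d^2-x^2-y^2$. It is thus positive semidefinite. So for each step kernel, $\Pi$ is concave in $(1/x,1/y)$, and
\begin{equation}\label{mixed}
|\partial_x\partial_y\Pi|\le\frac{\Gamma(x,y)}{2xy},\qquad\Gamma(x,y):=a(x-y)-a(x+y)\ge0 .
\end{equation}
Both facts pass to $a$ by superposition.

For a symmetric decreasing minimizer, define $H$ on $(0,1)$ by $\int\min(\rho,H(\tau))=\tau$. Then $\rho(1/2H')=H$. By \eqref{mono}, $H$, $H'$ and $H''$ are positive, and $H'$ maps onto $(0,\infty)$. We have $\rho(y)=\int_0^1H'\mathbf 1_{|y|<1/2H'}\,\dd\tau$, and a change of variables gives
\[
\cE(Q)=\int_0^1\frac{H'^4}{HH''}\,\dd\tau-\frac12\int_0^1\!\!\int_0^1\Pi\Big(\frac1{2H'(\tau)},\frac1{2H'(\tau')}\Big)\dd\tau\,\dd\tau' .
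\]
The average of two such functions $H$ defines another probability density, for which the same formula holds. The first integrand is strictly convex in $(H,H',H'')$, and the second term is convex in $H'$. Hence the minimizer is unique.

\emph{Step 3: lower bounds for $L$.} The form $\br{Lg,g}$ splits into imaginary, real odd and real even parts. We show that for real $g$,
\begin{align}
\br{L(ig),ig}&=\int Q^2\,|(g/Q)'|^2,\label{N1}\\
\br{Lg,g}&\ge2\int_0^\infty Q'^2\,|(g/Q')'|^2&&(g\text{ odd}),\label{N2}\\
\br{Lg,g}&\ge2\int_0^\infty\frac{Q'^2}{x^2Q^4}\Big(\int_0^xQg\Big)^2\dd x&&(g\text{ even},\ g\perp Q).\label{N3}
\end{align}
By density and Fatou's lemma, it suffices to take $g\in C_c^\infty$. Identity \eqref{N1} is an integration by parts. Put $\sigma=Qg$ and $B(\sigma)=\int_0^\infty\rho\,|(\sigma/\rho)'|^2$. For $g$ of either parity,
\[
\tfrac12\br{Lg,g}=B(\sigma)-\int(a*\sigma)\sigma .
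\]

Let $\phi$ be smooth on $[0,\infty)$, with bounded support and $\phi(0)=0$. Put $z=\phi/|\rho'|$ and $l=|\rho'|/\rho$. Since $\int_0^\infty\Gamma(x,y)|\rho'(y)|\dd y=W_0'(x)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{schur}
B(\phi)-2\int_0^\infty\!\!\int_0^\infty\Gamma\,|\phi(x)||\phi(y)|\ge B(\phi)-2\int_0^\infty\frac{W_0'\phi^2}{|\rho'|}=\int_0^\infty\rho\,l^2z'^2 .
\end{equation}
The equality follows by parts from $(-\partial_x^2+W_0)|Q'|=W_0'Q$. For odd $\sigma$ we have $\int(a*\sigma)\sigma=2\int_0^\infty\!\int_0^\infty\Gamma\sigma(x)\sigma(y)$. Taking $\phi=\sigma$ proves \eqref{N2}.

For even $\sigma$ with integral zero, put $\bar\sigma=x^{-1}\int_0^x\sigma$ and $\phi=\sigma-\bar\sigma$. Both have bounded support. Moreover $\phi=x\bar\sigma'=O(x^2)$ and $(x\phi)'=x\sigma'$. The function $\sigma$ is the superposition of the densities $\mathbf 1_{(-x,x)}/2x$ with weight $-2(x\phi)'\dd x$. Integrating by parts twice and using \eqref{mixed}, we get
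\[
\int(a*\sigma)\sigma=4\int_0^\infty\!\!\int_0^\infty xy\,\phi(x)\phi(y)\,\partial_x\partial_y\Pi\le2\int_0^\infty\!\!\int_0^\infty\Gamma\,|\phi(x)||\phi(y)| .
\]
Let $u=\bar\sigma/\rho$. Then $\sigma/\rho=lz+u$ and $u'=l(z/x+u)$. Hence
\[
2\rho u'(lz)'=\frac\rho x(l^2z^2)'+\bar\sigma\,(l^2z)'+\rho\,l^2uz' .
\]
Integrate the first two terms by parts. The terms $\pm\rho l^3z^2/x$ cancel, and so
\[
B(\sigma)-B(\phi)=\int_0^\infty\rho\,l^2\Big[\Big(\frac zx+u\Big)^2+\frac{z^2}{x^2}+uz'\Big].
\]
Adding \eqref{schur}, we obtain
\[
\tfrac12\br{Lg,g}\ge\int_0^\infty\rho\,l^2\Big[\Big(z'+\frac u2\Big)^2+2\Big(\frac zx+\frac u2\Big)^2+\frac{u^2}4\Big].
\]
Since $\rho l^2=4Q'^2$, the last term gives \eqref{N3}.

\emph{Step 4: proof of (ii).} The upper bound follows from \eqref{conv}. Suppose that the lower bound fails. Then there are radii $R_j$ and functions $g_j$ satisfying the orthogonality conditions, with
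\[
\int(|g_j'|^2+\Phi_j|g_j|^2)=1,\qquad\br{L_jg_j,g_j}\to0 .
\]
Along a subsequence, $Q_j\to Q_\infty$ in $\mathcal S$, the potentials $W_{0,j}$ converge locally uniformly, and $g_j\to g$ weakly in $H^1$. The limiting potential is nondecreasing in $|y|$. So $Q_\infty$ is positive and satisfies \eqref{mono}.

By lower semicontinuity on compact intervals, the right sides of \eqref{N1}--\eqref{N3} vanish for $Q_\infty$ and the three parts of $g$. Thus $g$ is a real combination of $iQ_\infty$ and $Q_\infty'$. Orthogonality forces $g=0$. Then $g_j\to0$ locally uniformly, and the nonlocal term tends to zero by \eqref{conv}. Now \eqref{Wlow} gives $\liminf\br{L_jg_j,g_j}>0$, a contradiction.

\emph{Step 5: solvability and dependence on $R$.} Consider the system in (iii) for fixed $R$. After subtracting a combination of $Q$, $yQ$ and $iQ$, we may assume that the three prescribed products vanish. By (ii) and the Lax--Milgram lemma there is a unique solution, in which $\lambda_0,\lambda_1,\lambda_2$ are the Lagrange multipliers. It is bounded in $H^1\times\mathbf R^3$ by the data, uniformly in $R$. For data bounded in $\mathcal S$, the function $-g''+W_0g$ then decays faster than any power, by \eqref{conv}. By \eqref{Wlow} and the maximum principle, so does $g$. Differentiating the equation bounds $g$ in $\mathcal S$.

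The kernel $a_+$ depends smoothly on $R$ in $L^1$. By compactness and uniqueness, $(Q,\omega_0)$ depends continuously on $R$. The implicit function theorem in the even part of $H^2$ then shows that it depends smoothly on $R$. Apply $(R\partial_R)^j$ to the equations $Q''=W_0Q$ and $\|Q\|_2=1$, or to the system in (iii). The highest derivative solves the linear system just treated. Its data involve only lower derivatives and the kernels $(R\partial_R)^{j'}a$, which are bounded by multiples of $\bar a$. Induction on $j$ and \eqref{conv} complete the proof of (i) and (iii). \qed

\end{document}
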